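\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tA}{\tilde A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Existence and Stability of Mode-Locked Pulse Trains:\\ The Delay Model of a Laser and of a Ring of Lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Vladimirov--Turaev delay model of a passively mode-locked laser generates stable trains of short pulses. The pulses are relative periodic solutions whose duration is $O(1/\gamma)$ and whose peak power is of order $\gamma$, and they exist for all large values of the spectral bandwidth $\gamma$. For small linewidth enhancement factors, we determine the exact absorption threshold for pulses with a stable background. Such pulses are impossible below it, and they exist at every absorption level above it, outside a locally finite set. Near the threshold, we prove orbital exponential stability in an explicit sector of the parameter plane. For a $D_n$-symmetric ring of weakly coupled lasers, we obtain an explicit stability criterion for the phase-locked pulse trains.
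\end{abstract}

\section{Introduction}

A passively mode-locked laser converts a constant pump current into a periodic train of short light pulses. The standard model of a semiconductor laser of this kind is the system of delay differential equations of Vladimirov, Turaev and Kozyreff \cite{VTK,VT}. It is $S^1$-equivariant, and a pulse train is a {\it relative periodic solution}. The pulses are far from any equilibrium. As the spectral bandwidth $\gamma$ grows, their duration shrinks like $1/\gamma$ and their peak power grows like $\gamma$.

Balanov, Kravetc, Krawcewicz and Rachinskii \cite{BKKR} applied the equivariant degree to a ring of such lasers. They classified the symmetries of small relative periodic solutions born in Hopf bifurcations, checking the crossing conditions numerically. Their method is local and gives no information about stability. The passage from small oscillations to pulses is known from computations, and from asymptotic analysis of related models \cite{KRV}. Local normal forms for the laser model were derived in \cite{Kas}.

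The theory of the pulses themselves goes back to New \cite{New} and Haus \cite{Haus}. New split a round trip into a fast and a slow stage, and proposed that the net gain should be negative between the pulses (a {\it stable background}). Haus derived a parabolic approximation and found its hyperbolic secant solution. Vladimirov and Turaev \cite{VT} carried both ideas over to the delay model. The fast--slow decomposition, the condition $s\kappa>1$ and the codimension-two point $z_*$ that appear below come from their formal analysis. Yanchuk, Ruschel, Sieber and Wolfrum \cite{YRSW} described the profile equation and the Floquet spectrum of a pulse in a system with a long delay, assuming that the profile exists and that the background is a stable equilibrium. Stability of pulses has also been studied for other models, with a fast absorber \cite{KKS,SZ}. Synchronization of pulse trains in a ring was examined in \cite{Puz} by numerical continuation and a formal phase reduction. As far as we know, neither the existence nor the stability of mode-locked pulses in the delay model has been proved before.

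In this paper, we prove both. Let $\kappa$ be the attenuation factor of the cavity, $s$ the ratio of the saturation energies, and $q_\infty$ the unsaturated absorption. We show that pulses with a stable background can exist only if
\[
s\kappa>1\qquad\text{and}\qquad q_\infty>\ln\frac{\kappa(s-1)}{s\kappa-1},
\]
and that this threshold is exact. Every larger $q_\infty$, outside a locally finite set, supports such pulses for an interval of pump currents (Theorem \ref{t:exist}). Their energy tends to infinity with $q_\infty$. In an explicit sector of the parameter plane near the threshold, the pulse trains are orbitally exponentially stable (Theorem \ref{t:stable}). In a weakly coupled ring with coupling phase $\psi$, the train with phase difference $\chi$ between neighbors is stable if $\cos\psi\cos\chi>0$ and unstable if $\cos\psi\cos\chi<0$ (Theorem \ref{t:ring}). No numerical computations are used.

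The proofs begin with a reduction to a round-trip map that does not involve $\gamma$. This reduction holds for pulses of any size. Stability then follows from an exact energy identity for the spectral filter. Large pulses are obtained by global continuation with the period fixed, in the limit, at one round trip plus $1/\gamma$. For this period the filter has zero mean delay, and the nonlocal profile equation can be controlled by convexity.

We do not prove stability far from the threshold. The existence results require small linewidth enhancement factors, and we do not estimate how large $\gamma$ must be. Pulses with an unstable background, which are observed numerically \cite{VTK}, are not considered.

Section 2 fixes the model and the terminology. Section 3 contains the reduction theorem. In Section 4, it is applied to a single laser and to a ring. Two lemmas on the hyperbolic secant are proved in the Appendix (Section 5).

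\section{Model and Terminology}

Consider $n$ identical lasers, indexed by $j\in\mathbb Z_n$:
\begin{equation}\label{model}
\begin{cases}
\dot g_j=g_0-\gamma_g g_j-E_g^{-1}e^{-q_j}(e^{g_j}-1)|a_j|^2,\\
\dot q_j=q_0-\gamma_q q_j-E_q^{-1}(1-e^{-q_j})|a_j|^2,\\
\dot a_j=-\gamma a_j+\gamma\,\big(R(g_j,q_j)a_j\big)(t-T)+\gamma\rho e^{i\psi}(a_{j+1}+a_{j-1}),
\end{cases}
\end{equation}
where
\[
R(g,q)=\sqrt\kappa\,\exp\tfrac12\big[(1-i\eta_g)g-(1-i\eta_q)q\big].
\]
Here $a_j\in\C$ is the field, $g_j$ is the gain and $q_j$ is the absorption. This is the system of \cite{BKKR} with coupling strength $\gamma\rho$. A single laser corresponds to $n=1$, $\rho=0$. We assume that $g_0,q_0,E_g,E_q,T>0$, $0<\kappa<1$, $0\le\rho<1/2$, and that the absorber recovers faster than the gain: $\gamma_q>\gamma_g>0$. Put
\begin{gather*}
z=(g,q),\qquad z_\infty=(g_\infty,q_\infty)=(g_0/\gamma_g,\,q_0/\gamma_q),\qquad s=E_g/E_q,\\
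G(z)=\ln|R(z)|^2=g-q+\ln\kappa .
\end{gather*}
The function $G$ is the {\it net gain}. A solution is {\it relative periodic} with period $p$ if all $z_j$ are $p$-periodic and $a(t+p)=e^{i\varphi}a(t)$ for some $\varphi\in\R$. It is {\it stable} if it is orbitally stable and every solution starting near it converges exponentially to a time shift and phase rotation of it.

\begin{definition}\label{d:ml}
Fix all the parameters except $\gamma$. System \eqref{model} is {\it mode-locked} if, for every large $\gamma$, it has a relative periodic solution of period $p=T+O(1/\gamma)$ such that:
\begin{itemize}
\item[(i)] the functions $(\gamma E_g)^{-1/2}a(\tau/\gamma)$, $|\tau|\le\gamma p/2$, extended by zero, converge in $L^2(\R;\C^n)$ to some $A\ne0$ as $\gamma\to\infty$;
\item[(ii)] $G(z_j(t))\le-\theta$ for $C/\gamma\le|t|\le p/2$ and all $j$, where $C,\theta>0$ do not depend on $\gamma$.
\end{itemize}
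It is {\it stably mode-locked} if these solutions are stable.
\end{definition}

Condition (ii) is New's condition of a stable background. Below, $C$ and $\theta$ denote positive constants that may change from line to line, and $\|\cdot\|$, $\ip\cdot\cdot$ refer to $L^2$. Fields are regarded as real vectors with the pointwise scalar product $A\cdot u$. Linearizations are complexified as real-linear operators.

\section{Pulse Trains for Large Bandwidth}

\subsection{Notation and statement of the problem}

Set $\tau=\gamma t$, $L=\gamma T$ and $a=\sqrt{\gamma E_g}\,A$. Then \eqref{model} reads
\begin{equation}\label{fast}
z'=L^{-1}\Lambda(z_\infty-z)+X(z)|A|^2,\qquad A'+\Theta A=(R(z)A)(\tau-L),
\end{equation}
where products are taken separately in each laser, $\Lambda=T\diag(\gamma_g,\gamma_q)$, and
\[
X(z)=-\big(e^{-q}(e^g-1),\ s(1-e^{-q})\big),\qquad (\Theta A)_j=A_j-\rho e^{i\psi}(A_{j+1}+A_{j-1}).
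\]
We have $\re\ip{(\partial+\Theta)u}{u}\ge(1-2\rho)\|u\|^2$. Put $D=e^{-\Lambda}=\diag(d_g,d_q)$, and let $Z(P;z)$ be the flow of $dz/dP=X(z)$. In the positive quadrant, both components of $Z$ decrease to zero as $P\to\infty$.

\paragraph{Round-trip map.} Given $A\in L^2(\R;\C^n)$ and points $z_j^-$ of the positive quadrant, define
\[
P_j(\tau)=\int_{-\infty}^\tau|A_j|^2,\qquad z_j(\tau)=Z(P_j(\tau);z^-_j),\qquad z^+=z(+\infty).
\]
A {\it pulse} is a solution $(A,z^-,c,\varphi)$, with $A\neq0$ and $c,\varphi\in\R$, of
\begin{equation}\label{pulse}
A=e^{-i\varphi}(\partial+\Theta)^{-1}\big[R(z)A\big](\cdot+c),\qquad z^-=z_\infty+D(z^+-z_\infty).
\end{equation}
For a pulse, $A\in H^k$ for all $k$. The derivative of the right-hand side of \eqref{pulse} with respect to $(A,z^-)$ is
\[
\cL(u,\zeta^-)=\Big(e^{-i\varphi}(\partial+\Theta)^{-1}\big[R(z)u+A\,R'(z)\zeta\big](\cdot+c),\ D\zeta(+\infty)\Big),
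\]
where
\begin{equation}\label{zeta}
\zeta'=|A|^2X'(z)\zeta+2X(z)\,A\cdot u,\qquad \zeta(-\infty)=\zeta^- .
\end{equation}
By symmetry, $\cL$ is the identity on the plane $\cN$ spanned by $(A',0)$ and $(iA,0)$. Let $\hat\cL$ be the operator induced on the quotient by $\cN$. The slow stage of the pulse is
\[
\bar z(t)=z_\infty+e^{-\Lambda t}(z^+-z_\infty),\qquad 0\le t\le1,
\]
which runs from $z^+$ to $z^-$. We use the following conditions.
\begin{itemize}
\item[(A1)] $|R(\bar z_j(t))|<1-2\rho$ for all $j$ and $0\le t\le1$.
\item[(A2)] The number $1$ is not an eigenvalue of $\hat\cL$.
\item[(A3)] The operator $\hat\cL$ has no eigenvalue $\mu$ with $|\mu|\ge1$.
\end{itemize}

\begin{remark}\label{r:open}
Under (A1), $\cL$ is the sum of an operator of norm less than one and a compact operator. Indeed, $R(z(\tau))$ is the sum of a function with supremum norm less than $1-2\rho$ and a compactly supported function, and the term containing $\zeta$ is Hilbert--Schmidt. The derivatives of the right-hand side of \eqref{pulse} in $c$ and $\varphi$ span $\cN$. Hence (A2) says that \eqref{pulse}, supplemented by two orthogonality conditions, has an invertible derivative. By the implicit function theorem, a pulse satisfying (A1) and (A2) persists under small changes of $\Theta$ and of all the other parameters. Conditions (A1)--(A3) persist with it, and so do eigenvalues outside the closed unit disc.
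\end{remark}

\begin{theorem}\label{t:red}
Suppose that a pulse satisfies (A1) and (A2). Then system \eqref{model} is mode-locked, with the limit profile $A$ and period $T+c/\gamma+o(1/\gamma)$. The solutions inherit the $D_n\times S^1$-symmetries of the pulse. If (A3) holds, they are stable for all large $\gamma$. If $\cL$ has an eigenvalue with $|\mu|>1$, then they have a Floquet multiplier outside the closed unit disc for all large $\gamma$.
\end{theorem}

\subsection{Proof of Theorem \ref{t:red}}

We write $c_0,\varphi_0$ for the values of $c,\varphi$ at the given pulse. All limits are taken as $L\to\infty$.

\medskip
{\it (a) Functional setting.} Put $\lambda=1-c/L$. The substitution of $e^{i\varphi\tau/L}B(\lambda\tau)$ and $Y(\lambda\tau)$ for the unknowns of \eqref{fast} gives
\begin{equation}\label{BY}
\begin{split}
\lambda B'+(\Theta+i\varphi/L)B&=e^{-i\varphi}(R(Y)B)(\cdot-L+c),\\
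\lambda Y'&=L^{-1}\Lambda(z_\infty-Y)+X(Y)|B|^2 .
\end{split}
\end{equation}
We seek $L$-periodic solutions, and identify the circle $\R/L\mathbb Z$ with $[-L/2,L/2]$. Add the conditions $\ip B{A'}=\ip B{iA}=0$ and write the resulting system as $F_L(B,Y,c,\varphi)=0$. The unknowns are measured by
\[
\|B\|_{H^1}+\|Y\|_\infty+\|Y'\|_{L^1\cap L^2}+|c|+|\varphi|,
\]
and $F_L$ takes values in $L^2\times(L^1\cap L^2)\times\R^2$.

Let $B_L$ be the product of $A$ and a smooth cutoff on the scale $L$. Let $Y_L$ equal
\[
z(\tau)+\bar z(\tau/L)-z^+\ \text{ for }\tau\ge0,\qquad z(\tau)+\bar z(1+\tau/L)-z^-\ \text{ for }\tau\le0,
\]
corrected by an affine function of size $o(1)$ to make it periodic. Put $x_L=(B_L,Y_L,c_0,\varphi_0)$. Dominated convergence gives $F_L(x_L)\to0$.

Call a family $(B,Y,c,\varphi)$ {\it adapted} if its distance from $x_L$ tends to zero. For such a family, $B\to A$ and $R(Y)B\to R(z)A$ in $H^1$. Also, by (A1), there are $N_0$ and $r<1-2\rho$ such that $|R(Y)|\le r$ for $|\tau|\ge N_0$ and large $L$.

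\medskip
{\it (b) The linear problem.} Linearize \eqref{BY} at an adapted family and substitute $e^{k\tau/L}W$, where $W=(u,\zeta)$ is $L$-periodic. This gives the operator
\[
\cA(k)W=\begin{pmatrix}
\lambda(u'+ku/L)+(\Theta+i\varphi/L)u-e^{-k\lambda}e^{-i\varphi}\big[R(Y)u+BR'(Y)\zeta\big](\cdot+c)\\[2pt]
\lambda(\zeta'+k\zeta/L)+\Lambda\zeta/L-|B|^2X'(Y)\zeta-2X(Y)\,B\cdot u
\end{pmatrix}.
\]
It is Fredholm of index zero and holomorphic in $k$.

\begin{lemma}\label{l:lin}
Suppose that, along a sequence $L\to\infty$, we have $k_L\to k$, $\re k_L\ge0$, and
\[
\cA(k_L)W_L=\big((\partial+\Theta)n_L,\,0\big)+o(1),\qquad (n_L,0)\in\cN,\qquad \|W_L\|+\|n_L\|=1,
\]
where $W_L$ is measured in the norm of step (a). Then, along a subsequence, $u_L\rightharpoonup u$ and $n_L\to n$, and there is $\zeta^-$ such that $U=(u,\zeta^-)$ satisfies
\begin{equation}\label{limeig}
(\cL-e^k)U=-e^k(n,0),\qquad (U,n)\ne(0,0).
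\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $u_L$ and $\zeta_L$ converge locally uniformly. The limits satisfy \eqref{zeta} for some $\zeta^-$, and $u\in H^1(\R)$. On $[N,L-N]$, we have
\begin{equation}\label{outer}
\zeta_L'+L^{-1}(k+\Lambda)\zeta_L=f_L,\qquad \|f_L\|_{L^1}\le C\|A\|_{L^2(|\tau|>N)}+o(1).
\end{equation}
Letting $L\to\infty$ and then $N\to\infty$ gives $\zeta^-=e^{-k}D\zeta(+\infty)$. Together with the limit of the first equation, this is the equality in \eqref{limeig}.

Suppose that $U=0$ and $n=0$. Then $u_L,\zeta_L\to0$ locally uniformly. By \eqref{outer}, $\|\zeta_L\|_\infty\to0$, and the second equation gives $\zeta_L'\to0$ in $L^1\cap L^2$. Taking the inner product of the first equation with $u_L$, we get
\[
(1-2\rho)\|u_L\|^2\le r\|u_L\|^2+o(1).
\]
Thus $u_L\to0$ in $L^2$, and the first equation then gives $u_L'\to0$ in $L^2$. This contradicts the normalization.
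\end{proof}

In particular, the hypotheses of Lemma \ref{l:lin} cannot hold in either of the following cases:
\begin{itemize}
\item[(I)] $\ip{u_L}{A'}\to0$, $\ip{u_L}{iA}\to0$, and $e^k$ is not an eigenvalue of $\hat\cL$;
\item[(II)] $n_L=0$, and $e^k$ is not an eigenvalue of $\cL$.
\end{itemize}
In case (I), \eqref{limeig} gives $U\in\cN$, hence $U=0$ by orthogonality, and then $n=0$.

\medskip
{\it (c) Existence.} At $x_L$, the derivative of \eqref{BY} in $(B,Y)$ is $\cA(0)$. The derivatives in $c$ and $\varphi$ are $-((\partial+\Theta)A',0)+o(1)$ and $((\partial+\Theta)iA,0)+o(1)$. By (A2) and case (I), the index zero operators $F_L'(x_L)$ have uniformly bounded inverses.

The maps $F_L'$ are equicontinuous at $x_L$. For the terms without a shift, this follows from the uniform embedding $H^1\subset L^\infty$. For the shifted term, use $\|f(\cdot+c)-f(\cdot+c_0)\|\le|c-c_0|\,\|f'\|$ and the convergence of $(R(Y_L)B_L)'$ in $L^2$. The contraction principle now gives a locally unique adapted family of zeros of $F_L$. It has the properties of Definition \ref{d:ml}, with $\gamma p=L/\lambda=L+c_0+o(1)$. Local uniqueness implies the statement about symmetries. Differentiating \eqref{BY} shows that $B\to A$ in $H^2$.

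\medskip
{\it (d) Floquet multipliers.} A power of the monodromy operator is compact, so its nonzero spectrum consists of eigenvalues \cite[Ch.~8]{HV}. It fixes the plane $\cN_L$ spanned by $(B',Y')$ and $(iB,0)$. Assume (A3). Suppose that, along a sequence $L\to\infty$, the operator induced on the quotient by $\cN_L$ has an eigenvalue $e^{k}$, where $k=k_L$, $\re k\ge0$ and $|\mathrm{Im}\,k|\le\pi$.

If $k\ne0$, then $\cA(k)W=0$ for some $W\neq0$. The matrix $X'$ is triangular with negative diagonal entries. Solving the second equation component by component gives $\|\zeta\|_\infty\le C\|u\|$, uniformly for $\re k\ge0$. The first equation then gives $(1-2\rho)\|u\|\le Ce^{-\lambda\re k}\|u\|$. Hence the numbers $k_L$ are bounded. Write $W=W^\perp+N/k$, where $N\in\cN_L$ and the field of $W^\perp$ is orthogonal to $A'$ and $iA$. Then
\[
\cA(k)W^\perp=-k^{-1}\big(\cA(k)-\cA(0)\big)N .
\]
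If $k=0$, the variational equation has a solution $W^\perp+(\tau/L)N$ of the same kind, and $\cA(0)W^\perp=-\cA'(0)N$. In both cases, $(W^\perp,N)\ne0$.

Let $N=\beta_1(B',Y')+\beta_2(iB,0)$. Since $\cA(0)N=0$ and $B\to A$ in $H^2$, we obtain
\[
\cA(k)W^\perp=-\frac{1-e^{-k}}{k}\Big((\partial+\Theta)(\beta_1A'+\beta_2iA),\,0\Big)+o(|\beta|).
\]
The scalar factor, which equals $1$ at $k=0$, is bounded away from zero. After normalization, this is the excluded case (I). So, for large $L$, the spectrum on the quotient lies in the open unit disc.

Take a section of codimension two through an initial segment of the solution, transversal to $\cN_L$. The semiflow is $S^1$-equivariant, and it is $C^1$ jointly in time and data for times exceeding the delay. The flow for a time close to $2L$, followed by a small phase rotation, therefore defines a $C^1$ return map. Its derivative is conjugate to the square of the quotient monodromy operator, so it is a contraction in a suitable norm. The corrections of time and phase decay geometrically, which proves stability.

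\medskip
{\it (e) Instability.} Let $e^k$ be an eigenvalue of $\cL$ with $\re k>0$. Choose a small disc centered at $k$ in the right half-plane such that $e^{k'}$ is not an eigenvalue for $k'$ on its boundary. By case (II), $\cA(k')^{-1}$ is uniformly bounded on the boundary. The construction of step (a), applied to the eigenvector with the slow stage $e^{-(k+\Lambda)t}\zeta(+\infty)$, gives unit vectors $W_L$ with $\cA(k)W_L\to0$. By the maximum principle, $\cA(k')$ cannot be invertible throughout the disc. This yields an unstable multiplier. \qed

\section{Mode-Locking of a Laser and of a Ring of Lasers}

\subsection{Main results}

For $s\kappa>1$, put
\begin{gather*}
z_*=(g_*,q_*)=\Big(\ln\frac{s-1}{s\kappa-1},\ \ln\frac{\kappa(s-1)}{s\kappa-1}\Big),\qquad
\ell_g=\frac1{e^{\gamma_gT}-1},\qquad \ell_q=\frac1{e^{\gamma_qT}-1},\\
b=s-1/\kappa,\qquad \nu=s(1-e^{-q_*}),\qquad m=2/\sqrt{\nu b}.
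\end{gather*}
Note that $\ell_g>\ell_q$.

\begin{theorem}\label{t:exist}
Consider a single laser.
\begin{itemize}
\item[(i)] If it is mode-locked for some $g_\infty,\eta_g,\eta_q$, then $s\kappa>1$ and $q_\infty>q_*$.
\item[(ii)] Let $s\kappa>1$ and $\eta_g=\eta_q=0$. There is a set $\mathcal E$, with finitely many points in each bounded interval, such that for every $q_\infty\in(q_*,\infty)\setminus\mathcal E$ the laser is mode-locked for some $g_\infty>0$. The energy of the pulse satisfies $\|A\|^2\ge(1-d_q)(q_\infty-q_*)/s$. The laser remains mode-locked for all nearby values of all the parameters, including $g_\infty$, $\eta_g$ and $\eta_q$.
\end{itemize}
\end{theorem}

Let $\Sigma$ be the open sector of the $z_\infty$-plane defined by
\[
q_\infty>q_*,\qquad \frac{5+8\ell_g}{5+8\ell_q}<\frac{g_\infty-g_*}{q_\infty-q_*}<\frac{3+8\ell_g}{3+8\ell_q}.
\]
For a compact interval $J\subset(-1,1)$, let $\Sigma_J\subset\Sigma$ be the union of the open rays from $z_*$ in the directions $(4+\sigma+8\ell_g,\,4+\sigma+8\ell_q)$, $\sigma\in J$. These smaller sectors exhaust $\Sigma$.

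\begin{theorem}\label{t:stable}
Let $s\kappa>1$ and $\eta_g=\eta_q=0$, and fix $J$. For every $z_\infty\in\Sigma_J$ close enough to $z_*$, the single laser is stably mode-locked. It remains so for all nearby values of all the parameters. The limit profile is $\sqrt m\,\delta\,(\sech\delta\tau+o(1))$ as $z_\infty\to z_*$, where $\delta$ is of order $|z_\infty-z_*|$ and is given by \eqref{sector}.
\end{theorem}

\begin{theorem}\label{t:ring}
Let $s\kappa>1$, $\eta_g=\eta_q=0$, $n\ge3$ and $\chi=2\pi l/n$, where $l\in\mathbb Z$ and $\cos\psi\cos\chi\ne0$. For every $z_\infty\in\Sigma_J$ close enough to $z_*$, there is $\rho_0>0$ such that, for $0<\rho<\rho_0$, the ring is mode-locked by solutions with
\[
a_j=e^{ij\chi}a_0,\qquad z_j=z_0\qquad(j\in\mathbb Z_n).
\]
For large $\gamma$, these solutions are stable if $\cos\psi\cos\chi>0$, and have a Floquet multiplier outside the closed unit disc if $\cos\psi\cos\chi<0$. The same holds for all nearby values of the parameters.
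\end{theorem}

In the notation of \cite{BKKR}, these solutions have the symmetry $D_n$ for $l=0$, the symmetry $D_n^d$ for $l=n/2$, and the symmetry $\mathbb Z_n^{t_l}$ otherwise. For $n=8$ and $\cos\psi>0$, the trains with $l=0,\pm1$ are stable and coexist, while those with $l=\pm3,4$ are unstable.

Until Subsection \ref{s:ring}, we consider a single laser.

\subsection{Net gain along a pulse}

Along the flow $Z$, we have
\begin{equation}\label{GP}
G_P=s-(s-1)e^{-q}-e^G/\kappa,\qquad G_{PP}=-s(s-1)e^{-q}(1-e^{-q})-e^GG_P/\kappa .
\end{equation}
If $s>1$, every critical point of $P\mapsto G$ is a strict maximum. So this function is {\it strictly unimodal}: it strictly increases and then strictly decreases, and either part may be empty. If $s\kappa>1$, then $z_*$ is the only solution of $G=G_P=0$. At this point,
\begin{equation}\label{star}
X=-\nu(1,1),\qquad G_{PP}=-\nu b,\qquad dG_P=b\,dq-dG/\kappa .
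\end{equation}
In particular, $(G,G_P)$ are local coordinates near $z_*$.

\begin{proof}[Proof of Theorem \ref{t:exist}(i)]
By considering extrema, we see that a periodic solution satisfies $0<g\le g_\infty$ and $0<q\le q_\infty$. By \eqref{fast} and Definition \ref{d:ml}, along a subsequence, $z$ converges locally uniformly in $\tau$ to $Z(P(\tau);z^-)$, where $P'=|A|^2$ and $G(z^-)<0$. Take the squared modulus of the field equation and integrate it over a period. In the limit,
\[
\|A\|^2+\|A'\|^2\le\int e^{G}|A|^2 .
\]
Hence $G$ becomes positive, so there is a point at which $G>0$ and $G_P>0$. By \eqref{GP}, at this point $s-(s-1)e^{-q}>1/\kappa>1$, where $0\le q\le q_\infty$. This forces $s\kappa>1$ and $q>q_*$.
\end{proof}

From now on, $s\kappa>1$ and $\eta_g=\eta_q=0$, so that $R=e^{G/2}$. A {\it profile} is a solution $(A,z^-,c)$ of the first equation in \eqref{pulse} with $A\neq0$ real and $\varphi=0$. A profile is a pulse for exactly one $z_\infty$, namely
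\begin{equation}\label{zinf}
z_\infty=z^-+\diag(\ell_g,\ell_q)(z^--z^+).
\end{equation}
In the slow stage,
\[
G(\bar z(t))=G(z_\infty)-(g_\infty-g^+)e^{-\gamma_gTt}+(q_\infty-q^+)e^{-\gamma_qTt}.
\]
Since $\gamma_q>\gamma_g$ and $q_\infty>q^+$, the derivative of this function can change sign only from negative to positive. Therefore,
\begin{equation}\label{ends}
\text{(A1) holds if and only if}\quad G(z^-)<0\ \text{ and }\ G(z^+)<0 .
\end{equation}

For any profile, define $\delta>0$, $x$ and $\tA$ by
\[
\|A\|^2=2m\delta,\qquad x=\delta\tau,\qquad A(\tau)=\sqrt m\,\delta\,\tA(x),
\]
and put
\[
\tilde P(x)=\int_{-\infty}^x\tA^2,\qquad V_\delta(\tilde P)=2\delta^{-2}\big[R(Z(m\delta\tilde P;z^-))-1\big].
\]
Let $K$ be the Fourier multiplier $e^{ic\delta\xi}/(1+i\delta\xi)$ in the variable $x$. It is the convolution with a probability density. The profile equation becomes
\begin{equation}\label{prof}
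\tA=K(R\tA),\qquad R=1+\tfrac12\delta^2V_\delta(\tilde P),\qquad\|\tA\|^2=2 .
\end{equation}
For every $f\in L^2$, we have the energy identity
\begin{equation}\label{energy}
\|Kf\|^2+\delta^2\|(Kf)'\|^2=\|f\|^2 .
\end{equation}

\begin{remark}\label{r:pos}
Suppose that $\tA>0$ on an interval outside of which $R\le r<1$. The negative part of $\tA$ satisfies $\tA_-\le K(R\tA_-)\le rK\tA_-$, so it vanishes. Moreover, a nonnegative profile with $c>0$ is strictly positive. Indeed, if $\tA(x_0)=0$, then $\tA=0$ on $(-\infty,x_0+c\delta]$, and repeating this gives $\tA\equiv0$.
\end{remark}

\subsection{Pulses of small energy}

For $|\sigma|<1$, put $S=\sech x$, $y=\tanh x$ and
\[
V=1-2y^2+\sigma y=-(1+\sigma)+(4+\sigma)(1+y)-2(1+y)^2 .
\]
Then $S''+\sigma S'+VS=0$, which is Haus's solution. Define the quadratic forms
\begin{equation}\label{forms}
Q_0(u)=\int\big(|u'|^2-V|u|^2\big),\qquad Q_1(u)=Q_0(u)-4\int S^2\Big|\int_{-\infty}^xSu\Big|^2dx .
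\end{equation}
By Lemma \ref{l:form}, $Q_0$ is coercive on $H^1\cap\{S\}^\perp$, and $Q_1$ is coercive on $H^1\cap\{S,S'\}^\perp$. Near $z_*$, we parametrize $z^-$ by $v=(v_0,v_1)$, where
\[
G(z^-)=\delta^2v_0,\qquad G_P(z^-)=\delta v_1/m .
\]

\begin{proposition}\label{p:small}
Let $J\subset(-1,1)$ be a compact interval. For $\sigma\in J$ and small $\delta>0$, there is a positive profile with $c=1+\sigma\delta/2$ and $\ip{\tA}{S'}=0$, depending continuously on $(\delta,\sigma)$. As $\delta\to0$, uniformly in $\sigma$,
\[
\tA\to S\ \text{ in every }H^k,\qquad v\to(-1-\sigma,\,4+\sigma).
\]
For given $(\delta,\sigma)$, this profile is unique in a fixed neighborhood of the limit in $L^2\times\R^2$, and the derivative of its defining equations in $(\tA,v)$ is invertible. It satisfies (A1), and
\begin{equation}\label{sector}
z_\infty=z_*+\tfrac14m\nu\delta\,\big(4+\sigma+8\ell_g,\ 4+\sigma+8\ell_q\big)+o(\delta).
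\end{equation}
\end{proposition}

\begin{proof}
By \eqref{star} and the choice of $m$, the function $V_\delta$ is smooth in $(\delta,v,\tilde P)$ up to $\delta=0$, where it equals $v_0+v_1\tilde P-2\tilde P^2$. Put $H=2\delta^{-2}(1-K)$. Equation \eqref{prof} is equivalent to
\begin{equation}\label{ift}
\tA=(1+H)^{-1}\big(\tA+K(V_\delta\tA)\big).
\end{equation}
The symbol of $H$ converges locally uniformly to $\xi^2-i\sigma\xi$, and its real part is at least $\theta\min(\xi^2,\delta^{-2})$. Hence both $(1+H)^{-1}$ and $(1+H)^{-1}K$ converge in operator norm to $(1-\partial^2-\sigma\partial)^{-1}$.

Supplement \eqref{ift} by $\|\tA\|^2=2$ and $\ip\tA{S'}=0$. At $\delta=0$, this system has the solution $\tA=S$, $v=(-1-\sigma,4+\sigma)$. The kernel of its derivative consists of the pairs $(u,\dot v)$ with $u\perp S,S'$ and
\begin{equation}\label{kernel}
u''+\sigma u'+Vu+2(\sigma-4y)S\int_{-\infty}^xSu=-\dot v_0S-\dot v_1(S-S').
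\end{equation}
The operator on the left is a compact perturbation of the invertible operator $\partial^2+\sigma\partial-1+\sigma y:H^2\to L^2$. So the derivative is Fredholm of index zero. The inner product of \eqref{kernel} with $u$ gives $Q_1(u)=0$, whence $u=0$ and $\dot v=0$. Thus the implicit function theorem applies.

We also have $\tA=(1+H)^{-1}K(R\tA+V_\delta\tA)$, and $(1+H)^{-1}K$ is uniformly bounded from $H^k$ to $H^{k+1}$. This gives uniform bounds, and then convergence, in every $H^k$. The values $V_\delta(0)$ and $V_\delta(2)$ converge to $-1-\sigma$ and $-1+\sigma$. So (A1) follows from \eqref{ends}, and positivity follows from Remark \ref{r:pos}. Finally, \eqref{star} gives
\[
z^--z_*=\tfrac14m\nu\delta(4+\sigma)(1,1)+o(\delta),\qquad z^--z^+=2m\nu\delta(1,1)+o(\delta),
\]
and \eqref{sector} follows from \eqref{zinf}.
\end{proof}

\subsection{Stability of pulses of small energy}

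We write the perturbations of the field in the same scaled variables as $\tA$.

\begin{proposition}\label{p:stab}
For small $\delta$, uniformly in $\sigma\in J$, the pulses of Proposition \ref{p:small} satisfy (A3). Let $\Pi$ be the spectral projection of $\cL$ onto $\cN$. Then
\begin{equation}\label{proj}
\|\Pi(Kf,0)\|\le C\|f\|,\qquad\text{and}\qquad \Pi(Kf_\delta,0)\to0\ \text{ if }f_\delta\to S\text{ in }L^2 .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\cL$ splits into two blocks. The first acts on $\zeta^-$ and the real part of the field, and has the neutral vector $n=\tA'$. The second is the operator $KR$ on the imaginary part of the field, with the neutral vector $n=\tA$. In each block, consider the equation
\begin{equation}\label{inh}
(\cL-\mu)U=(\beta n-\delta^2Kf,\,0),\qquad U=(u,\zeta^-),\qquad u\perp n .
\end{equation}
We treat two cases together: either $f=0$ and $|\mu|\ge1$, or $f$ is arbitrary and $\mu=1$.

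\medskip
{\it (a) Elimination of the gain and the absorption.} In the first block, put $w(x)=\int_{-\infty}^x\tA u$ and $w_\infty=w(+\infty)$. The second component of \eqref{inh} reads
\[
\mu\zeta^-=D\big[(I+O(\delta))\zeta^-+2m\delta\,w_\infty X(z^+)\big].
\]
Since $|\mu|\ge1$, it determines $\zeta^-$. By \eqref{star}, the first component becomes
\begin{equation}\label{KB}
K(B+\delta^2f)=\mu u+\beta n,\qquad B=u+\delta^2\mathcal Vu-\delta h(\mu)w_\infty\tA+O(\delta^2|w_\infty|),
\end{equation}
where the remainders here and below are measured in $L^2$, and
\[
\mathcal Vu=\tfrac12Vu+(\sigma-4y)\tA w+o(\|u\|),\qquad h(\mu)=m\nu\Big(\frac{d_g}{\mu-d_g}-\frac{d_q}{\mu-d_q}\Big).
\]
The function $h$ is bounded for $|\mu|\ge1$, and $h(1)=m\nu(\ell_g-\ell_q)>0$. In the second block, \eqref{KB} holds with the terms containing $w$ and $w_\infty$ omitted.

\medskip
{\it (b) Energy estimate.} Apply \eqref{energy} to \eqref{KB}. Using $u\perp n$ and $|\ip{u'}{n'}|=|\ip u{n''}|\le C\|u\|$, we obtain
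\begin{equation}\label{en1}
|\mu|^2\big((1-C\delta^4)\|u\|^2+\delta^2\|u'\|^2\big)+\tfrac12|\beta|^2\|n\|^2\le\|B+\delta^2f\|^2 .
\end{equation}
Let $f=0$ and $\|u\|=1$. Since $\|B-u\|\le C\delta$, this gives $\delta\|u'\|+|\beta|\le C\sqrt\delta$. Then $\|Ku-u\|\le C\sqrt\delta$, and \eqref{KB} gives $|\mu-1|\le C\sqrt\delta$. So in both cases we may assume that $\re h(\mu)\ge\theta$.

In the first block, an integration by parts gives
\[
\|u'\|^2-2\re\ip{\mathcal Vu}u=Q_1(u)+O(|w_\infty|^2)+o(\|u\|^2).
\]
We have $\ip uS=w_\infty+o(\|u\|)$ and $\ip u{S'}=o(\|u\|)$. By Lemma \ref{l:form}, the right-hand side is therefore at least $\theta\|u\|_{H^1}^2-C|w_\infty|^2$. Next, by \eqref{KB},
\begin{align*}
\|B+\delta^2f\|^2\le{}&\|u\|^2+2\delta^2\re\ip{\mathcal Vu+f}{u}-2\delta\re h(\mu)\,|w_\infty|^2\\
&+C\delta^2|w_\infty|\,\|u\|+C\delta^4\big(\|u\|^2+\|f\|^2\big).
\end{align*}
Insert this into \eqref{en1} and divide by $\delta^2$. For small $\delta$, we get
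\begin{equation}\label{en2}
\theta\|u\|_{H^1}^2+\theta\delta^{-1}|w_\infty|^2\le2|\ip fu|+C\delta^2\|f\|^2 .
\end{equation}
In the second block, the same argument with $Q_0$ gives \eqref{en2} without the term containing $w_\infty$. For $f=0$, we conclude that $u=0$, and then $\zeta^-=0$. This proves (A3).

\medskip
{\it (c) The projection.} By (A3), equation \eqref{inh} with $\mu=1$ is solvable for every $f$, with $\Pi(Kf,0)=\delta^{-2}\beta(n,0)$. By \eqref{en2}, $\|u\|\le C\|f\|$. Take the inner product of \eqref{KB} with $n$. Since $\|(K^*-1)n\|=O(\delta^2)$ and $\ip{\tA}{\tA'}=0$, we obtain
\[
\delta^{-2}\beta\|n\|^2=\ip f{K^*n}+O(\|u\|).
\]
This gives the first assertion of \eqref{proj}, and reduces the second one to real $f_\delta$, that is, to the first block. There, $\ip{f_\delta}u=w_\infty+o(1)$, so \eqref{en2} forces $u\to0$. Also, $\ip{f_\delta}{K^*n}\to\ip S{S'}=0$. Hence $\delta^{-2}\beta\to0$.
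\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
The principal part of \eqref{sector} is homogeneous in $\delta$ and maps $(0,\infty)\times(-1,1)$ homeomorphically onto $\Sigma$. Apply Proposition \ref{p:small} to an interval containing $J$ in its interior. By the homotopy invariance of the Brouwer degree, every $z_\infty\in\Sigma_J$ close to $z_*$ is attained. It remains to use Proposition \ref{p:stab}, Remark \ref{r:open} and Theorem \ref{t:red}.
\end{proof}

\subsection{Pulses of large energy}

In this subsection, $c=1$.

\paragraph{A priori estimates.} The next lemma excludes spreading and splitting of pulses.

\begin{lemma}\label{l:comp}
Consider a sequence of positive profiles with $c=1$, $G(z^\pm)<0$ and bounded $q^-$. After translations and a passage to a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $(A,z^-)$ converges in $L^2\times\R^2$ to a positive profile with $G(z^\pm)<0$;
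\item[(ii)] $\delta\to0$, and the profiles are those of Proposition \ref{p:small} with $\sigma=0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it (a) Coefficients.} By \eqref{energy},
\begin{equation}\label{enA}
\|A\|^2+\|A'\|^2=\int_0^{2m\delta}e^{G(Z(P;z^-))}\,dP .
\end{equation}
So $G$ has a positive interior maximum. By \eqref{GP}, $q>q_*$ and $g>g_*$ at this maximum, and hence at $z^-$. Also, $g^-<q^--\ln\kappa$, so $z^-$ is bounded. Since $e^G\to\kappa<1$ as $P\to\infty$, identity \eqref{enA} shows that $\delta$ is bounded. We may assume that $z^-$ and $\delta$ converge.

Both $G$ and $G_P$ have zeros in $[0,2m\delta]$. Thus, if $\delta\to0$, then $z^-\to z_*$ and $v$ is bounded. In either case, we may assume that $V_\delta$ converges uniformly on $[0,2]$ to a strictly unimodal function $V_*$. By \eqref{enA}, $\tA$ is bounded in $H^1$.

\medskip
{\it (b) A second order equation.} Let $M(\tau)=e^{-\tau-1}+\min(\tau,0)$ for $\tau>-1$, and $M(\tau)=0$ otherwise. Then $\int M=1/2$ and $0\le M\le e^{-\tau-1}$. The distribution $M''$ is the filter kernel $e^{-\tau-1}\mathbf 1_{\tau>-1}$ minus the Dirac mass at zero. Let $U$ be the function $2M*(RA)$, scaled in the same way as $\tA$. Then
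\begin{equation}\label{U}
U''=-V_\delta(\tilde P)\tA,\qquad \theta\tA\le U\le2\tA .
\end{equation}
The lower bound holds because $M>0$ on $(-1,0)$ and $A'\ge-A$.

Thus $|U''|\le CU$. Since $U$ is positive on the whole line, the Riccati equation for $U'/U$ gives $|U'|\le CU$. The function $U$ tends to zero at $\pm\infty$, and it is successively convex, concave and convex. Hence it is unimodal.

\medskip
{\it (c) Tightness.} Let $I\subset(0,2)$ be a closed interval of positive length on which $V_*$ has no zeros. Let $\bar a$ be the maximum of $\tA$ over the interval of those $x$ for which $\tilde P(x)\in I$. Integrating \eqref{U} over this interval and using $dx=d\tilde P/\tA^2$, we get
\[
\theta|I|/\bar a\le\Big|\int V_\delta\tA\,dx\Big|\le C\bar a .
\]
So $\bar a$ is bounded away from zero. Given $\varepsilon>0$, apply this to an interval in $(0,\varepsilon)$ and to an interval in $(2-\varepsilon,2)$. By the unimodality of $U$, we have $\tA\ge\theta_\varepsilon>0$ wherever $\varepsilon\le\tilde P\le2-\varepsilon$. This set therefore has bounded length. After the normalization $\tilde P(0)=1$, a subsequence of $\tA$ converges in $L^2$.

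\medskip
{\it (d) The limit.} The limit functions are positive and satisfy \eqref{U} with the coefficient $V_*$. We have $V_*(0)\le0$, and $V_*$ takes positive values because $U$ is not convex. If $V_*(0)=0$, then $U$ is concave on a left half-line. This is impossible for a positive function tending to zero. So $V_*(0)<0$, and in the same way $V_*(2)<0$.

If $\lim\delta>0$, we obtain (i). If $\delta\to0$, then $U=\tA$ in the limit, and $V_*=v_0+v_1\tilde P-2\tilde P^2$. By Lemma \ref{l:uniq}, the limit is a translate of $S$, and $v=(-1,4)$. The local uniqueness in Proposition \ref{p:small} gives (ii).
\end{proof}

\paragraph{Global continuation.} We use the following version of the Dancer--Buffoni--Toland theorem \cite{BT}, due to Chen, Walsh and Wheeler.

\begin{theorem}[{\cite[Theorem 6.1]{CWW}}]\label{t:cww}
Let $\mathcal U$ be an open subset of a Banach space, with $0\in\partial\mathcal U$. Let $\mathcal F(\mathbf x,\delta)$ be a real-analytic map from $\mathcal U\times(0,\infty)$ to a Banach space, such that $\mathcal F_{\mathbf x}$ is Fredholm of index zero at every zero of $\mathcal F$. Let $\mathcal C_{\rm loc}=\{(\mathbf x_\delta,\delta):0<\delta<\delta_0\}$ be a continuous curve of zeros along which $\mathcal F_{\mathbf x}$ is invertible, with $\mathbf x_\delta\to0$ as $\delta\to0$. Then $\mathcal C_{\rm loc}$ extends to a continuous path $(\mathbf x(t),\delta(t))$, $0<t<\infty$, of zeros. This path has a real-analytic reparametrization near each point, and lies outside $\mathcal C_{\rm loc}$ for large $t$. Moreover, either
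\[
N(t)=\|\mathbf x(t)\|+1/\mathrm{dist}(\mathbf x(t),\partial\mathcal U)+\delta(t)+1/\delta(t)\to\infty\quad\text{as }t\to\infty,
\]
or there is a sequence $t_k\to\infty$ such that $N(t_k)$ is bounded and $\mathbf x(t_k)$ has no convergent subsequence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:exist}(ii)]
Let $\mathbf x=(A,z^--z_*)\in L^2(\R;\R)\times\R^2$. Define $\mathcal U$ by the conditions that $A\ne0$, that $z^-$ is in the positive quadrant, and that $G(z^\pm)<0$. Put
\[
\mathcal F(\mathbf x,\delta)=\Big(A-(\partial+1)^{-1}[R(z)A](\cdot+1),\ \ \|A\|^2-2m\delta,\ \ \int A^2\tanh\tau\,d\tau\Big).
\]
The last component selects exactly one translate of each profile, and does so transversally. The map $\mathcal F$ is analytic, because $A\mapsto P$ is a bounded quadratic map into $L^\infty$. Its derivative is Fredholm of index zero, as in Remark \ref{r:open}. Proposition \ref{p:small} with $\sigma=0$ provides $\mathcal C_{\rm loc}$, so Theorem \ref{t:cww} applies. By Remark \ref{r:pos}, the set of $t$ for which the profile is positive is open and closed. Hence all the profiles on the path are positive.

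We claim that $q^-(t)\to\infty$ as $t\to\infty$. Apply Lemma \ref{l:comp} to any sequence $t_k\to\infty$ along which $q^-$ is bounded. Case (ii) cannot occur, since the path does not return to $\mathcal C_{\rm loc}$. So a subsequence converges in $\mathcal U\times(0,\infty)$. This excludes the second alternative of Theorem \ref{t:cww}. Then $N(t)\to\infty$, which shows that no such sequence exists, and the claim follows. By \eqref{zinf} and \eqref{sector}, $q_\infty$ tends to $q_*$ at the beginning of the path and to infinity at its end. So it takes every value in $(q_*,\infty)$.

All the pulses on the path satisfy (A1), by \eqref{ends}. Condition (A2) is equivalent to the invertibility of the bordered derivative of \eqref{pulse} described in Remark \ref{r:open}. This is a Fredholm operator of index zero. It depends analytically on the point of the path, since $A'=(R(z)A)(\cdot+1)-A$. By Proposition \ref{p:stab}, it is invertible at the beginning of the path. By the analytic Fredholm theorem, (A2) fails for only finitely many $t$ in each bounded interval. Let $\mathcal E$ be the set of the corresponding values of $q_\infty$. It is locally finite, because $q_\infty(t)\to\infty$. For $q_\infty\notin\mathcal E$, apply Remark \ref{r:open} and Theorem \ref{t:red}.

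Finally, $G<0$ and $G_P\le0$ at $z^+$, so $q^+<q_*$ by \eqref{GP}. Since $|dq/dP|\le s$,
\[
s\|A\|^2\ge q^--q^+=(1-d_q)(q_\infty-q^+)>(1-d_q)(q_\infty-q_*).\qedhere
\]
\end{proof}

\subsection{$D_n$-configuration of lasers}\label{s:ring}

\begin{proof}[Proof of Theorem \ref{t:ring}]
Replace $A_j$ by $e^{ij\chi}A_j$. Then $\Theta$ becomes $\Theta_\rho-\rho\Delta$, where
\[
\Theta_\rho=1-2\rho e^{i\psi}\cos\chi,\qquad(\Delta u)_j=\sum_\pm e^{i(\psi\pm\chi)}(u_{j\pm1}-u_j).
\]
Take the pulse used in Theorem \ref{t:stable}. By Remark \ref{r:open}, for small $\rho$ it persists as a pulse of a single laser with the scalar $\Theta_\rho$ in place of $\Theta$. Its linearization $\cL_\rho$ has the semisimple double eigenvalue $1$, and the rest of the spectrum is uniformly inside the unit circle. Taking $n$ copies of this pulse gives a pulse of the ring that satisfies (A1). Its linearization is
\[
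\big(I+\rho K_0\Delta+O(\rho^2)\big)\,(\cL_\rho\oplus\dots\oplus\cL_\rho),
\]
where $K_0=(1+\delta\partial_x)^{-1}$, and $K_0\Delta$ acts on the fields only.

Decompose the complexified space into the Fourier modes of $\mathbb Z_n$, with wave numbers $\vartheta\in(2\pi/n)\mathbb Z$. For $\vartheta=0$, the operator is $\cL_\rho$, and its two neutral vectors span the neutral plane of the ring. For $\vartheta\ne0$, first order perturbation theory shows that the double eigenvalue $1$ turns into two eigenvalues $1+\rho\omega+o(\rho)$. Here $\omega$ runs through the eigenvalues of $\alpha\mathcal K_0+\alpha'\mathcal K_1$, where
\[
\alpha=\sum_\pm\cos(\psi\pm\chi)(e^{\pm i\vartheta}-1),\qquad\alpha'=\sum_\pm\sin(\psi\pm\chi)(e^{\pm i\vartheta}-1),
\]
and $\mathcal K_0$, $\mathcal K_1$ are the real matrices of $\Pi K_0$ and $\Pi\,iK_0$ on $\cN$, in the basis $\tA',\,i\tA$.

We have $K_0f=K[f(\cdot-c\delta)]$, $\tA=K(R\tA)$ and $\tA'=K((R\tA)')$. So \eqref{proj} gives, as $\delta\to0$,
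\[
\mathcal K_0=I+o(1),\qquad\mathcal K_1=\begin{pmatrix}0&o(1)\\O(1)&0\end{pmatrix}.
\]
The upper right entry is the coefficient of $-\Pi(K_0\tA,0)$, and it is small by the second assertion of \eqref{proj}. Therefore $\omega=\alpha+o(1)$, and
\[
\re\alpha=-2\cos\psi\cos\chi\,(1-\cos\vartheta).
\]
Fix a small $\delta$, and then take $\rho$ small. If $\cos\psi\cos\chi>0$, then (A3) holds. If $\cos\psi\cos\chi<0$, then (A2) holds and there are eigenvalues outside the closed unit disc. Remark \ref{r:open} and Theorem \ref{t:red} complete the proof.
\end{proof}

\section{Appendix}

\subsection{The quadratic forms}

\begin{lemma}\label{l:form}
Let $|\sigma|<1$, $u\in H^1(\R)$ and $u\perp S$. Then $Q_0(u)\ge(1-|\sigma|)\|u\|^2$. If also $u\perp S'$, then $Q_1(u)\ge(1-|\sigma|)\|u\|^2$. Consequently, on these subspaces, both forms are bounded below by $\theta\|u\|_{H^1}^2$, uniformly for $\sigma\in J$.
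\end{lemma}

\begin{proof}
We may assume that $u$ is real. We use the classical Darboux factorization. For $\mathsf a=\partial+y$, we have
\[
\mathsf a^*\mathsf a=-\partial^2+1-2S^2,\qquad\mathsf a\mathsf a^*=1-\partial^2,\qquad\ker\mathsf a=\R S .
\]
Since $u\perp S$, we have $u=-\mathsf a^*\phi$, where $\phi=-(1-\partial^2)^{-1}\mathsf au\in H^2$. Then
\[
\int_{-\infty}^xSu=S\phi,\qquad\|u\|^2=\|\phi\|^2+\|\phi'\|^2,\qquad\|\mathsf au\|^2=\|\phi\|^2+2\|\phi'\|^2+\|\phi''\|^2 .
\]
Therefore,
\[
Q_0(u)=\|\mathsf au\|^2-\sigma\int yu^2\ge(1-|\sigma|)\|u\|^2+\|\phi'\|^2 .
\]
Since $\mathsf aS'=-S^3$, the condition $u\perp S'$ means that $\int S^3\phi=0$. It remains to show that, under this condition, $\|\phi'\|^2\ge4\|S^2\phi\|^2$.

Put $t=\pi y/2$ and $\Psi=\sin t$. For $x>0$,
\[
-\frac{\Psi''}{S^4\Psi}=\frac{\pi^2}4+\frac{2t\cot t}{1-y^2}\ge\frac{\pi^2}4+2,
\]
because
\[
t\cot t=1-\sum_{k\ge1}\frac{2y^2}{4k^2-y^2}\ge1-y^2\sum_{k\ge1}\frac{2}{4k^2-1}=1-y^2 .
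\]
This positive supersolution yields a Hardy inequality on each half-line, so that
\[
\|\phi'\|^2\ge(2+\pi^2/4)\,\|S^2(\phi-\phi(0))\|^2 .
\]
The function $S^2\phi$ is orthogonal to $S$. Hence its squared distance from the line $\R S^2$ is at least
\[
\frac{\ip S{S^2}^2}{\|S\|^2\|S^2\|^2}\,\|S^2\phi\|^2=\frac{3\pi^2}{32}\,\|S^2\phi\|^2 .
\]
Finally, $(2+\pi^2/4)\cdot3\pi^2/32>4.46\cdot0.925>4$. The bound in $H^1$ follows from $Q_i(u)\ge\|u'\|^2-C\|u\|^2$, $i=0,1$.
\end{proof}

\subsection{Uniqueness of the hyperbolic secant}

\begin{lemma}\label{l:uniq}
Let $A\in H^1(\R)$ be a positive solution of $A''+V_*(P)A=0$ with $\|A\|^2=2$, where $P=\int_{-\infty}^xA^2$ and $V_*=v_0+v_1P-2P^2$. Then $A$ is a translate of $S$, and $v=(-1,4)$.
\end{lemma}

\begin{proof}
Regard $I=A^2$ as a function of $P\in(0,2)$, and let dots denote derivatives in $P$. The function $I$ tends to zero at both ends. Its derivative $\dot I=2A'/A$ is bounded, by the Riccati argument used above. The equation becomes
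\[
2I\ddot I+\dot I^2=-4V_* .
\]
Hence $I^2\ddot I$ tends to zero at both ends. Differentiation gives
\[
I\dddot I+2\dot I\ddot I=-2\dot V_*,\qquad\text{that is,}\qquad\frac d{dP}(I^2\ddot I)=-2\dot V_*I .
\]
Since $\dot V_*$ is decreasing, $I^2\ddot I$ first decreases and then increases. So $\ddot I<0$, and $I$ is comparable to $P(2-P)$. Integrating the last identity from either end shows that $\ddot I$ is bounded, and then $I\dddot I$ is bounded too.

Put $Y=\ddot I+2$. One more differentiation gives
\[
\frac d{dP}(I^3\dot Y)=2I^2(2-\ddot I)\,Y .
\]
Multiply by $Y$ and integrate. The boundary terms vanish and $2-\ddot I>0$, so $Y=0$. Thus $P'=I=P(2-P)$, which gives $P=1+\tanh(x-x_0)$ and $A=\sech(x-x_0)$. Substitution into the equation gives $v=(-1,4)$.
\end{proof}

\end{document}
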